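\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\ol{\overline}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Quasi-local mass and horizons without weak flows]
{Quasi-local mass and horizons without weak inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57; Secondary 53C21, 35J62}

\begin{abstract}
We give a simpler proof of the lower bounds of Shi and Tam for the
Brown-York mass of a compact three manifold, and hence of their criterion for
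the existence of horizons. In place of the weak inverse mean curvature flow
and the Penrose inequality, we use a uniformly elliptic Dirichlet problem on a
compact domain, the Gauss-Bonnet formula and the Euclidean isoperimetric
inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Shi and Tam \cite{ST2} which
compares the Brown-York mass of a compact three manifold with the Hawking
masses of surfaces inside it, and thereby detects horizons. A horizon here is a
closed minimal surface bounding a precompact open set.

Thorne's hoop conjecture predicts that enough mass in a small region forces a
black hole. Schoen and Yau \cite{SY} proved a statement of this kind through the
Jang equation, an approach which does not apply to time symmetric data. For such
data, let $\Omega$ be compact and simply connected with nonnegative scalar
curvature, and let $\p\Omega$ be connected with positive Gauss and mean
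curvatures. Shi and Tam showed that $m_{BY}(\p\Omega)\ge m_H(\p E)$ for every
connected minimizing hull $E$ in $\Omega$. From this they obtained their main
theorem: if $\Omega$ has no horizons, then $m_{BY}(\p\Omega)\ge m(\Omega)$, with
equality only for Euclidean domains. The quantity $m(\Omega)$ is recalled in
(\ref{newmass}). See \cite{ALY} for a spacetime version.

Their proof attaches the exterior constructed in \cite{ST1} and removes the
corner by smoothing and a conformal change \cite{Mi}. It then invokes the theory
of Huisken and Ilmanen \cite{HI}: existence and regularity of the weak inverse
mean curvature flow, monotonicity of the Hawking mass along it, and comparison
with the ADM mass. One can now replace this theory by $p$-harmonic functions
\cite{AMMO,HMT}, also in the presence of corners \cite{AKM}. That route requires
solving a degenerate equation on a noncompact manifold, controlling the solution
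at infinity, approximating it by smooth functions, and finally letting $p\to1$.

We will use neither theory. Our two main observations are the following. First,
an approximate Geroch monotonicity holds for the smooth solutions of one
nondegenerate equation on a compact domain, and it shows that their level sets
enclose a large volume. The solutions are not required to converge, and neither a
uniform pointwise gradient bound nor a conformal change is needed. Second, the
exterior can be chosen so that its metric dominates the Euclidean one near
infinity. A matching upper bound for the volume is then immediate from the
Euclidean isoperimetric inequality. From \cite{ST1} we keep the parabolic
construction of the exterior and the positivity of the Brown-York mass. The
latter serves only for surfaces of nonpositive Hawking mass and for the cases of
equality.

Several ingredients are due to others. Our equation combines the regularization
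of \cite{HI} with Moser's $p$-Laplace approximation \cite{Mo}, and the outer
barrier is as in \cite{HI}. The divergence computation follows Stern \cite{St}
and \cite{AMMO}, where regularizing in order to use Sard's theorem also appears;
see \cite{BPP} for the limit $p\to1$. Measuring mass by an isoperimetric deficit
is Huisken's idea \cite{Hu}, see also \cite{JL}. Volume was estimated along the
weak flow in \cite{BC,Sh}, and the Hawking mass was bounded by the isoperimetric
mass in \cite{BFM}. The conformal change at a corner is also avoided in
\cite{AKM}. The recent work \cite{FGP} on the weak flow for continuous metrics
controls, as we do, the negative part of the scalar curvature in $L^{3/2}$ and
the gradient in $L^3$.

The paper is arranged as follows. In Section 2, we recall the definitions and
construct the extension. In Section 3, we prove the main estimate. In Section 4,
we deduce both lower bounds with their cases of equality. We also correct one
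equality statement of \cite{ST2} and treat a configuration which is passed over
there (Remarks \ref{remequal} and \ref{remcavity}).

\section{Quasi-local masses and an extension of the domain}

Throughout, $(\Omega,g)$ is a compact, simply connected three manifold with
scalar curvature $R\ge0$. Its boundary is smooth and connected, with positive
Gauss curvature and positive outward mean curvature $H$. We write $|\p F|$ for
the perimeter of a set $F$, and $\Omega^\circ$ for the interior of $\Omega$.

For a closed $C^{1,1}$ surface $S$, put
$$
W(S)=\frac1{16\pi}\int_SH^2,\qquad
m_H(S)=\sqrt{\frac{|S|}{16\pi}}\,\bigl(1-W(S)\bigr).
$$
An open set $E\subset\subset O$ is a {\it minimizing hull} in the open set $O$ if
$|\p E|\le|\p F|$ whenever $E\subset F\subset\subset O$. For
$E\subset\subset\Omega^\circ$ let
$$
\cA(E)=\inf\{|\p F|:\ E\subset F\subset\subset\Omega^\circ\}.
$$
Thus $\cA(E)=|\p E|$ if $E$ is a minimizing hull in $\Omega^\circ$.

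By \cite{N}, $\p\Omega$ is isometric to a strictly convex surface
$\Sigma_0\subset\R^3$, unique up to congruence, which we place so that it
encloses the origin. Let $\Sigma_r$ be the outer parallel surface at distance
$r$, with metric $g_r$, mean curvature $H_0$ and Gauss curvature $K$. The
Brown-York mass is
$$
m_{BY}(\p\Omega)=\frac1{8\pi}\int_{\Sigma_0}(H_0-H).
$$
In a metric $u^2dr^2+g_r$, the surface $\Sigma_r$ has mean curvature $H_0/u$, and
the scalar curvature is given by
\begin{equation}\label{scalar}
\tfrac12u^3R=H_0\,\p_ru-u^2\Delta_{g_r}u+K(u^3-u),
\end{equation}
see \cite{Ba} or \cite[(1.10)]{ST1}. We quote two results from
\cite[Theorems 2.1 and 1]{ST1}.

\begin{theo}[Shi-Tam, 2002]\label{ST}
{\rm(i)} There is a smooth $u>0$ on $\{r\ge0\}$, equal to $H_0/H$ on $\Sigma_0$,
such that $u^2dr^2+g_r$ is scalar flat. It satisfies $u=1+\mu/r+O(r^{-2})$ for a
constant $\mu$.

{\rm(ii)} $m_{BY}(\p\Omega)\ge0$, with equality if and only if $\Omega$ is a
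domain in $\R^3$.
\end{theo}

As in \cite{ST1}, equation (\ref{scalar}) with $R=0$ gives
$$
\frac d{dr}\int_{\Sigma_r}H_0(1-u^{-1})=-\int_{\Sigma_r}K\frac{(u-1)^2}u .
$$
The integral on the left equals $8\pi m_{BY}(\p\Omega)$ at $r=0$ and tends to
$8\pi\mu$. Hence $\mu<m_{BY}(\p\Omega)$ unless $u\equiv1$, in which case both
vanish. With $\mu_+=\max\{\mu,0\}$, part (ii) shows that
\begin{equation}\label{gap}
\mu_+\le m_{BY}(\p\Omega),\quad\text{strictly unless $\Omega$ is a domain in $\R^3$.}
\end{equation}

Now fix any $\bar\mu>\mu_+$. Let $b$ be an upper bound for $|x|$ and for the
principal radii of curvature on $\Sigma_0$. On $\Sigma_r$ we then have
\begin{equation}\label{convex}
|x|\le r+b,\qquad H_0\ge\frac2{r+b},\qquad \frac{2K}{H_0}\ge\frac1{r+b}.
\end{equation}
Put $v=1+\bar\mu/(r+b)$. Since $v^3-v\ge2(v-1)$, (\ref{scalar}) and
(\ref{convex}) show that $v^2dr^2+g_r$ has $R\ge0$. Choose $r_0$ so large that
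$u\le v$ on $\Sigma_{r_0}$. Attach $\{r\ge0\}$ to $\Omega$ and extend $g$ by
$$
g=u^2dr^2+g_r\quad(0\le r\le r_0),\qquad g=v^2dr^2+g_r\quad(r\ge r_0).
$$
Call the result $M$. Near the two corners $\Sigma_0$ and $\Sigma_{r_0}$ we use
the signed distance $\tau$ as a coordinate, so that $g$ is Lipschitz. At each
corner, the mean curvatures $H^-$ from inside and $H^+$ from outside satisfy
$H^-\ge H^+$.

\begin{lemm}\label{extension}
{\rm(a)} There are smooth metrics $g_\e\to g$ uniformly, equal to $g$ outside the
$\e$-neighborhood of the corners, such that $R^-=\max\{-R(g_\e),0\}$ tends to
zero in $L^{3/2}$.

{\rm(b)} If $E\subset\subset\Omega^\circ$, then $|\p G|\ge\cA(E)$ for every
bounded $G\subset M$ containing $E$.

{\rm(c)} There is a constant $C_1$ such that every bounded smooth domain
$G\subset M$ with $|\p G|=4\pi\rho^2$ satisfies
$$
\Vol(G)\le\tfrac43\pi\rho^3+2\pi\bar\mu\rho^2+C_1(1+\rho).
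$$
\end{lemm}

\begin{proof}
(a) This is a variant of \cite{Mi}. Near a corner, $g=d\tau^2+\gamma^\pm_\tau$
for $\pm\tau\ge0$. Extend $\gamma^\pm$ smoothly across $\tau=0$ and write
$\gamma^+-\gamma^-=\tau B$. Then $\tr B=2(H^+-H^-)\le0$ at $\tau=0$. Take a
smooth convex $\zeta$ with $\zeta(\tau)=\max\{\tau,0\}$ for $|\tau|\ge1$, and let
$g_\e=d\tau^2+\gamma$ with $\gamma=\gamma^-+\e\zeta(\tau/\e)B$. All derivatives
of $\gamma$ of order at most two stay bounded, except $\p_\tau^2\gamma$. So on
$|\tau|\le\e$,
$$
R(g_\e)=-\tr_\gamma\p^2_\tau\gamma+O(1)
=-\e^{-1}\zeta''(\tau/\e)\tr_\gamma B+O(1).
$$
This is bounded below because $\tr_\gamma B\le O(\e)$ there. Thus $R^-$ is
bounded and supported in a set of volume $O(\e)$.

(b) Let $\Omega'\supset\ol E$ be $\Omega$ with a thin collar removed. The inner
parallel surfaces of $\p\Omega$ and the $\Sigma_r$ foliate $M\setminus\Omega'$.
Their unit normal is a locally Lipschitz vector field with positive divergence.
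Integrating this divergence over $G\setminus\Omega'$ gives
\begin{equation}\label{cut}
|\p(G\cap\Omega')|\le|\p G|.
\end{equation}

(c) Let $G_0\subset\R^3$ be the union of $G\cap\{r>r_0\}$ and the convex body
bounded by $\Sigma_{r_0}$. Since $v\ge1$, its Euclidean perimeter $P$ is at most
$4\pi\rho^2+|\Sigma_{r_0}|$. On $\{r>r_0\}$ the volume element of $g$ is
$v\,dx\le(1+\bar\mu/|x|)dx$. The Euclidean isoperimetric inequality and the
identity $\Div(x/|x|)=2/|x|$ give
$$
\int_{G_0}\Bigl(1+\frac{\bar\mu}{|x|}\Bigr)dx\le
\frac{P^{3/2}}{6\sqrt\pi}+\frac{\bar\mu}2P .
$$
The part of $G$ inside $\Sigma_{r_0}$ has bounded volume, so (c) follows.
\end{proof}

\section{Hawking mass and the volume enclosed by level sets}

In this section we prove the estimate from which both lower bounds follow.

\begin{prop}\label{key}
For every connected open set $E\subset\subset\Omega^\circ$ with $C^{1,1}$
boundary,
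$$
\sqrt{\frac{\cA(E)}{16\pi}}\,\bigl(1-W(\p E)\bigr)\le\mu_+ .
$$
\end{prop}

\begin{proof}
We may assume that $\cA(E)>0$ and $W=W(\p E)<1$. Approximating $\p E$ from
outside in $C^1\cap W^{2,2}$, we may assume that it is smooth. Filling in the
cavities of $E$ neither decreases $\cA(E)$ nor increases $W$, so we may also
assume that $\Omega\setminus E$ is connected. Let $\bar\mu>\mu_+$, and let $M$
and $g_\e$ be as in Section 2.

Fix $T>0$. Put $r_1=r_0+1$ and define $L$ by $L+b=e^T(r_1+b)$. Let $N$ be the
compact region between $\p E$ and $\Sigma_L$. Unless stated otherwise, geometric
quantities refer to $g_\e$, with $\e$ small.

\medskip
{\it Step 1. The equation.} We solve
\begin{equation}\label{pde}
\Delta w-(1-\e)\frac{\nabla^2w(\nabla w,\nabla w)}{|\nabla w|^2+\e^2}=|\nabla w|^2
\ \text{ in }N,\qquad w|_{\p E}=0,\quad w|_{\Sigma_L}=T.
\end{equation}
Write $s=|\nabla w|$. The equation has the form $a^{ij}\nabla_i\nabla_jw=s^2$,
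where the eigenvalues of $a^{ij}$ lie in $[\e,1]$.

A solution smooth up to the boundary exists by the continuity method in the outer
boundary value, starting from $w=0$. Indeed, the linearization has no zeroth
order term, so by the H\"older estimate for the gradient
\cite[Theorem 13.7]{GT} and Schauder theory it suffices to bound $w$ in $C^1$ for
fixed $\e$. The maximum principle gives $0\le w\le T$, and the usual logarithmic
barriers bound $s$ on $\p N$ \cite[Theorem 14.1]{GT}. At an interior maximum of
$s$ we have $\nabla^2w(\nabla w,\cdot)=0$. There $\Delta w=s^2$, and
differentiating (\ref{pde}) gives
$0\ge\e|\nabla^2w|^2-Cs^2\ge\e s^4/3-Cs^2$. This bounds $s$.

By the strong maximum principle and Hopf's lemma, $0$ and $T$ are regular values
of $w$, and the level sets $S_t=\{w=t\}$ satisfy $S_0=\p E$ and $S_T=\Sigma_L$.
Let $t\in(0,T)$ be a regular value. By the maximum principle, every component of
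$\{w<t\}$ reaches $\p E$ and every component of $\{w>t\}$ reaches $\Sigma_L$.
Hence $G_t=\ol E\cup\{w<t\}$ and $\{w>t\}$ are connected. Since $E\cup N$ is
simply connected, the Mayer-Vietoris sequence shows that {\it $S_t$ is
connected}.

On $\{s>0\}$ put $\nu=\nabla w/s$, and let $h$, $H$ and $K$ now be the second
fundamental form, mean curvature and Gauss curvature of the level sets. Since
$\Delta w=Hs+\p_\nu s$, equation (\ref{pde}) reads
\begin{equation}\label{level}
sD+\lambda\,\p_\nu s=0,\qquad\text{where }\ D=H-s,\quad
\lambda=\frac{\e^2+\e s^2}{\e^2+s^2}\in(0,1].
\end{equation}
For regular values $t$ define
$$
Q(t)=\int_{S_t}\bigl(Hs-\tfrac12s^2\bigr)=\int_{S_t}\bigl(\tfrac12s^2+sD\bigr).
$$
We claim that
\begin{equation}\label{ends}
Q(0)\le8\pi W,\qquad Q(T)\ge0 .
\end{equation}
The first inequality follows from $Hs-\frac12s^2\le\frac12H^2$. For the second,
consider $\underline w=\log\frac{r+b}{r_1+b}$ on $\{r_1\le r\le L\}$, where
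$g_\e=g$. By (\ref{convex}), its level sets have mean curvature at least
$2|\nabla\underline w|>0$, and its coefficient $\lambda$ tends to zero uniformly
as $\e\to0$. So for small $\e$ the left side of (\ref{level}) is positive for
$\underline w$; that is, $\underline w$ is a strict subsolution. Hence
$w-\underline w$ has no interior minimum, and $w\ge\underline w$. The two
functions agree on $\Sigma_L$, so $s\le|\nabla\underline w|\le H$ there, which
proves (\ref{ends}).

\medskip
{\it Step 2. A differential inequality.} On $\{s>0\}$ let
$$
X=(\Delta w)\nu-\nabla s-\tfrac12s\nabla w .
$$
Its flux through $S_t$ is $Q(t)$. Bochner's formula gives
$$
\Delta s=\p_\nu\Delta w+s\Ric(\nu,\nu)+s^{-1}\bigl(|\nabla^2w|^2-|\nabla s|^2\bigr),
$$
and $|\nabla^2w|^2-|\nabla s|^2\ge s^2|h|^2$. Therefore
\begin{equation}\label{div1}
\Div X\le H\Delta w-s\bigl(|h|^2+\Ric(\nu,\nu)\bigr)-\tfrac12s(\Delta w+\p_\nu s).
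\end{equation}
By the Gauss equation, $|h|^2+\Ric(\nu,\nu)\ge\frac12R-K+\frac34H^2$. Using
$\Delta w=Hs+\p_\nu s$ and then (\ref{level}), we obtain
\begin{equation}\label{div2}
\begin{split}
\frac{\Div X}s&\le K-\frac R2+\frac{D^2-s^2}4+D\,\frac{\p_\nu s}s\\
&\le K+\frac{R^-}2-\frac{s^2}4-\frac{3D^2}{4\lambda}.
\end{split}
\end{equation}

To integrate across critical points, keep $\e$ fixed. Then $H=O(1/s)$, and
(\ref{pde}) gives $\Delta w=O(s^2)$. So $\Div X$ is bounded above by
(\ref{div1}), and
$$
\langle\nabla s,X\rangle=(\Delta w-\tfrac12s^2)\p_\nu s-|\nabla s|^2\le Cs^2 .
$$
Let $\eta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. The field $\eta(s/\delta)X$ is smooth on $N$, and its divergence is
at most $\eta(s/\delta)\Div X+C\delta$. Apply the divergence theorem between
regular levels $t_1<t_2$, and let $\delta\to0$ by monotone convergence. We find
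that $Q(t_2)-Q(t_1)$ is at most the integral of $\Div X$ over
$\{t_1<w<t_2,\ s>0\}$. Almost every $S_t$ is smooth by Sard's theorem, and is
connected, so that $\int_{S_t}K\le4\pi$. The coarea formula and (\ref{div2}) now
give
\begin{equation}\label{ode}
Q(t_2)-Q(t_1)\le\int_{t_1}^{t_2}\Bigl[4\pi+\int_{S_t}
\Bigl(\frac{R^-}2-\frac{s^2}4-\frac{3D^2}{4\lambda}\Bigr)\Bigr]dt .
\end{equation}

\medskip
{\it Step 3. Letting $\e\to0$.} Take $t_1=0$ and $t_2=T$ in (\ref{ode}), and use
(\ref{ends}). With integrals taken over $\{s>0\}\subset N$,
$$
\frac14\int s^3+\frac34\int\frac{sD^2}\lambda\le
8\pi W+4\pi T+\frac12\|R^-\|_{L^{3/2}}\|s\|_{L^3}.
$$
So both integrals on the left are bounded independently of $\e$. Since
$\lambda s^3\le\e^2s+\e s^3$, it follows that
$$
\int R^-s\to0,\qquad
\int s^2|D|\le\Bigl(\int\frac{sD^2}\lambda\Bigr)^{\frac12}
\Bigl(\int\lambda s^3\Bigr)^{\frac12}\to0 .
$$
Write $o(1)$ for any function of $t$ which tends to zero in $L^1(0,T)$. By the
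coarea formula, $\int_{S_t}R^-=o(1)$ and $\int_{S_t}s^2=2Q(t)+o(1)$. Thus
(\ref{ode}) shows that $Q$ has bounded variation and that
$Q'\le4\pi-\frac12Q+o(1)$ in the sense of measures. Multiply by $e^{t/2}$ and
integrate from $Q(0)\le8\pi W$. This gives the Geroch estimate
\begin{equation}\label{geroch}
\int_{S_t}s^2\le16\pi\bigl(1-(1-W)e^{-t/2}\bigr)+o(1).
\end{equation}

Next we find the areas. Equation (\ref{pde}) is equivalent to
$$
\Div\bigl(e^{-w}(s^2+\e^2)^{\frac{\e-1}2}\nabla w\bigr)=0 .
$$
Hence $\int_{S_t}F_\e(s)=c_\e e^t$ for a constant $c_\e$, where
$F_\e(s)=s(s^2+\e^2)^{(\e-1)/2}$. We have $0\le F_\e\le1+s$, and $F_\e\to1$
locally uniformly on $(0,\infty)$. So $s|1-F_\e(s)|/(1+s^3)\to0$ uniformly, and
$$
\int_0^T\bigl||S_t|-c_\e e^t\bigr|\,dt\le\int_Ns|1-F_\e(s)|\to0 .
$$
Since $\int_0^T|S_t|\,dt=\int_Ns$ is bounded, so is $c_\e$. Pass to a sequence
$\e\to0$ along which $c_\e\to4\pi a^2$, with $a\ge0$, and
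\begin{equation}\label{area}
|S_t|\to4\pi\rho(t)^2\ \text{ in $L^1(0,T)$ and a.e.},\qquad\rho(t)=ae^{t/2}.
\end{equation}
By Lemma \ref{extension}(b), $4\pi\rho(t)^2\ge\cA(E)$ for almost every $t$. Hence
$4\pi a^2\ge\cA(E)$.

\medskip
{\it Step 4. Comparing volumes.} For $y\ge0$ we have
$1\ge\frac34y-\frac1{16}y^3$. Put $y=\rho(w)s$ and integrate over $\{w<t\}$:
$$
\Vol(G_t)\ge\int_0^t\Bigl(\frac34\rho(\tau)|S_\tau|
-\frac1{16}\rho(\tau)^3\int_{S_\tau}s^2\Bigr)d\tau .
$$
By (\ref{geroch}) and (\ref{area}), the integrand is at least
$2\pi\rho(\tau)^3+\pi(1-W)a\rho(\tau)^2+o(1)$. So, with $\rho=\rho(t)$,
$$
\liminf_{\e\to0}\Vol(G_t)\ge\tfrac43\pi(\rho^3-a^3)+\pi(1-W)a(\rho^2-a^2).
$$
On the other hand, $g_\e\to g$ uniformly, so for almost every $t$
Lemma \ref{extension}(c) and (\ref{area}) bound the left side by
$\frac43\pi\rho^3+2\pi\bar\mu\rho^2+C_1(1+\rho)$. Cancel the terms
$\frac43\pi\rho^3$, divide by $2\pi\rho^2$ and let $t\to T$:
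$$
\frac a2\Bigl[(1-W)(1-e^{-T})-\frac43e^{-T}\Bigr]
\le\bar\mu+C_1\frac{1+\rho}{2\pi\rho^2},\qquad\rho=ae^{T/2}.
$$
Here $C_1$ does not depend on $T$, and $a\ge\sqrt{\cA(E)/4\pi}>0$ for every $T$.
Letting $T\to\infty$ and then $\bar\mu\to\mu_+$ proves the proposition.
\end{proof}

\section{Lower bounds for the Brown-York mass and the existence of horizons}

We keep the assumptions on $\Omega$ made in Section 2. The first lower bound is
\cite[Theorem 3.1]{ST2}.

\begin{theo}\label{first}
If $E\subset\subset\Omega^\circ$ is a connected minimizing hull with $C^{1,1}$
boundary, then
$$
m_{BY}(\p\Omega)\ge m_H(\p E).
$$
Equality holds if and only if $\Omega$ is a domain in $\R^3$ and $E$ is a round
ball. Also $m_{BY}(\p\Omega)\ge m_H(\p\Omega)$, with equality if and only if
$\Omega$ is a round ball in $\R^3$.
\end{theo}

\begin{proof}
Proposition \ref{key} gives $m_H(\p E)\le\mu_+$. By (\ref{cut}), the sets
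obtained by removing thin collars from $\Omega$ are minimizing hulls, so in the
limit $m_H(\p\Omega)\le\mu_+$ as well. By (\ref{gap}) both inequalities hold, and
they are strict unless $\Omega$ is a domain in $\R^3$. In that case
$m_{BY}(\p\Omega)=0$. A closed $C^{1,1}$ surface in $\R^3$ has $W\ge1$, with
equality exactly for a round sphere \cite{W,Si}. This settles the cases of
equality.
\end{proof}

\begin{rema}\label{remequal}\rm
In \cite{ST2}, the first equality is also said to force $\Omega$ to be a round
ball. This clause has to be dropped, since both sides vanish for a round ball $E$
in any strictly convex Euclidean domain.
\end{rema}

We now recall $m(\Omega)$. Let $\Omega_1\subset\subset\Omega_2\subset\Omega^\circ$
be nonempty open sets with smooth boundaries. Put
$\phi=\operatorname{dist}(\cdot,\Omega\setminus\Omega_2)$ and
$d=\inf_{\Omega_1}\phi$. Let $\iota$ be the infimum of the injectivity radius on
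$\{\phi>d/4\}$, and let $\ell=\min\{d/2,\iota\}$. Let $\kappa>0$ be such that the
sectional curvature of $\Omega_2$ is at most $\kappa^2$. By the monotonicity
estimate of Meeks and Yau \cite{MY}, a minimal surface which passes through a
point $x$ with $\phi(x)=d/2$ and has no boundary in $B_x(d/2)$ has area at least
\begin{equation}\label{MY}
A_0=C_0\,\kappa^{-2}\int_0^\ell\tau^{-1}\sin^2(\kappa\tau)\,d\tau .
\end{equation}
Here $C_0>0$ is an absolute constant, see Remark \ref{remcavity}. Define
\begin{equation}\label{newmass}
m(\Omega)=\sup\ \alpha_{\Omega_1;\Omega_2}\,m_H(\p E),\qquad
\alpha^2_{\Omega_1;\Omega_2}=\min\Bigl\{\frac{A_0}{|\p\Omega_1|},1\Bigr\}.
\end{equation}
The supremum is over all such $\Omega_1,\Omega_2$ and all connected
$E\subset\Omega_1$ with $C^2$ boundary which are minimizing hulls in $\Omega_2$.
The main theorem is \cite[Theorem 3.2]{ST2}.

\begin{theo}\label{main}
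If $\Omega$ has no horizons, then $m(\Omega)\le m_{BY}(\p\Omega)$. Equality holds
if and only if $\Omega$ is a domain in $\R^3$.
\end{theo}

\begin{rema}\label{remcavity}\rm
The value of $C_0$ is left unspecified in \cite{ST2}. If
$\Omega\setminus\Omega_2$ is connected, our proof works for every $C_0$ for which
(\ref{MY}) is a valid area bound. Otherwise a set enclosing $E$ may contain a
whole cavity of $\Omega_2$ while its boundary stays in $\Omega_2$. This
possibility is not considered in \cite{ST2}. To cover it, we also take $C_0$ no
larger than the absolute constant $c_0$ of Case 3 below.
\end{rema}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega_1$, $\Omega_2$ and $E$ be as in (\ref{newmass}). We claim that
\begin{equation}\label{enclose}
\cA(E)\ge\min\{|\p E|,A_0\}.
\end{equation}
Assume this for the moment. Since $|\p E|\le|\p\Omega_1|$, it gives
$\cA(E)\ge\alpha^2_{\Omega_1;\Omega_2}|\p E|$. Proposition \ref{key} then yields
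$m(\Omega)\le\mu_+$. By (\ref{gap}), $m(\Omega)<m_{BY}(\p\Omega)$ unless $\Omega$
is a domain in $\R^3$. For such a domain both sides vanish, because $m_H\le0$
with equality for round spheres.

We prove (\ref{enclose}). By (\ref{cut}) and compactness, $\cA(E)$ is attained by
a set $U\subset\subset\Omega^\circ$, which we normalize so that $\p U$ is the
support of its perimeter measure. Away from $\ol E$ it locally minimizes
perimeter, so $\p U\setminus\ol E$ is a smooth minimal surface \cite{Gi}. Every
component of $\p U$ meets $\ol E$. Otherwise it would be a closed minimal
surface, which separates the simply connected $\Omega$ and so is a horizon.

{\it Case 1: $U\subset\subset\Omega_2$.} Then $|\p U|\ge|\p E|$, since $E$ is a
minimizing hull in $\Omega_2$.

{\it Case 2: $\phi\le d/2$ somewhere on $\p U$.} Since $\phi\ge d$ on $\ol E$,
there is $x\in\p U$ with $\phi(x)=d/2$. The ball $B_x(d/2)$ misses $\ol E$, so
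$|\p U|\ge A_0$.

{\it Case 3: $\phi>d/2$ on $\p U$, and there is a point
$z\in\ol U\setminus\Omega_2$.} This can happen only if $\Omega\setminus\Omega_2$
is disconnected. Put $\sigma=\frac14\min\{\ell,1/\kappa\}\le d/8$, and let $f(y)$
be the fraction of the volume of $B_y(\sigma)$ which lies in $U$. Then $f$ is
continuous, $f(z)=1$, and $f=0$ on $\p\Omega$. A regular level set of a smooth
approximation of $f$ is a closed surface on which $\frac14\le f\le\frac34$ and
which separates $z$ from $\p\Omega$. As $\Omega$ is simply connected, one of its
components $Z$ already does so.

Each $y\in Z$ lies within $\sigma$ of $\p U$, so $\phi(y)>3d/8$. Hence
$B_y(\ell/2)$ is an embedded ball in $\Omega_2$. Its complement is connected and
contains $z$ and $\p\Omega$, so this ball cannot contain $Z$. It follows that $Z$
contains the centers of at least $\ell/(4\sigma)$ disjoint balls of radius
$\sigma$. Since $R\ge0$, the sectional curvature on them lies in
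$[-2\kappa^2,\kappa^2]$. So they are bi-Lipschitz to Euclidean balls with an
absolute constant. By the relative isoperimetric inequality, $\p U$ has area at
least $c\sigma^2$ in each, with $c>0$ absolute. Thus, for an absolute $c_0>0$,
$$
|\p U|\ge c_0\,\ell\min\{\ell,1/\kappa\}\ge A_0 .
$$
The last step uses $C_0\le c_0$ and
$\kappa^{-2}\tau^{-1}\sin^2(\kappa\tau)\le\min\{\tau,1/\kappa\}$. This proves
(\ref{enclose}) and the theorem.
\end{proof}

Let $R_0$ be the radius of the smallest ball in $\R^3$ containing $\Sigma_0$.

\begin{coro}
If $m(\Omega)\ge m_{BY}(\p\Omega)$ and $\Omega$ is not a domain in $\R^3$, then
$\Omega$ contains a horizon. In particular, $\Omega$ contains a horizon if
$m(\Omega)\ge R_0$, and hence if $m(\Omega)\ge\operatorname{diam}(\p\Omega)$.
\end{coro}

\begin{proof}
The first assertion follows from Theorem \ref{main}. For the second, move the
origin to the center of that ball. The Minkowski and Gauss-Bonnet formulas give
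$$
m_{BY}(\p\Omega)<\frac1{8\pi}\int_{\Sigma_0}H_0
=\frac1{4\pi}\int_{\Sigma_0}K\langle x,\nu\rangle\le R_0
\le\operatorname{diam}(\p\Omega).\qedhere
$$
\end{proof}

\end{document}
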